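\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\pq}{\pi_{pq}}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{How fast must the number of vectors for $(p,q)$-summing norms grow?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\frac1r=\frac1q-\frac1p$. For $1<q<2<r<\infty$ the $(p,q)$-summing norm of an operator of rank $n$ can be computed, up to a constant, with
\[ n^{1+(r-2)(1/q-1/2)}\,(1+\ln n)^{r/q} \]
vectors. This lowers the exponent $r/2$ of Defant and Junge. For $q=1$ all their bounds are optimal, including $n\ln n$ at $r=2$. Linear growth fails on the whole line $r=2$, $p<\infty$, which they left open. For fixed $1<q\ne2$ the best exponent is of order $r$, up to a factor $\ln r$, as $p\to q$. The $q$-summing norm itself requires at least $\exp(n^{c_q/\ln\ln n})$ vectors.
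\end{abstract}

\section*{Introduction}

Throughout, $1\le q\le p<\infty$ and $\frac1r=\frac1q-\frac1p$. A problem of Figiel asks how slowly $k_n$ may grow if there is to be a constant $c$ with
\[ \pq(T)\le c\,\pq^{k_n}(T)\qquad\text{whenever }\rank T\le n. \tag{$*$} \]
We call such a sequence \emph{admissible}. Let $\alpha(p,q)$ be the infimum of all $\alpha$ for which $[n^\alpha]$ is admissible.

Tomczak-Jaegermann \cite{T} proved that $k_n=n$ is admissible for $p=q=2$, and this extends to $q=2\le p$ \cite{DJ1}. The sequence $16^n$ is always admissible \cite{DJ1}, and Figiel and Pe\l czy\'nski showed that $p=q=1$ requires exponential growth. For $1<p=q\ne2$, Johnson and Schechtman \cite{JS} deduced from a theorem of Bourgain \cite{B} that no polynomial is admissible. For $q<p$, the main theorem of Defant and Junge \cite{DJ2} provides the admissible rates
\begin{equation}\label{old}
 n\quad(r<2),\qquad n(1+\ln n)\quad(r=2),\qquad n^{r/2}\quad(2<r<\infty).
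\end{equation}
Their Remark 1.4 gives the exponent $1+r|\frac1q-\frac12|$ for $q\ge2$ and in part of the range $q<2$. Their lower bounds are $n^{q/2}$ for $q>2$, and $n^{s/2}e^{-C\sqrt{\ln n}}$ for $q<2<r$, where
\begin{equation}\label{s}
 \frac1s=\frac1{q'}+\Big(1-\frac2{q'}\Big)\frac1r .
\end{equation}
Smaller classes of operators have also been studied: see \cite{JS,PT} for $n$-dimensional domains and \cite{S} for inclusions of sequence spaces. For general operators of rank $n$ we know of no later improvement.

Our first result lowers both upper exponents.

\begin{theorem}\label{upper}
Let $1<q<2<r<\infty$. Every operator $T$ of rank at most $n$ satisfies
\[ \pq(T)\le c_{pq}\,\pq^m(T),\qquad m=\big[n^{1+(r-2)(1/q-1/2)}(1+\ln n)^{r/q}\big]. \]
\end{theorem}

For example, at $(p,q)=(2,\frac43)$ the exponent drops from $2$ to $\frac32$.

As $p\to q>1$ the upper exponents grow like $r$, whereas the lower exponents $q/2$ and $s/2$ stay bounded. The upper ones turn out to be nearly of the right order.

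\begin{theorem}\label{diag}
Let $1<q<\infty$, $q\ne2$. There is $c_q>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $4\le r<\infty$, then $\alpha(p,q)\ge c_q\,r/\ln r$.
\item[(ii)] If $p=q$, every admissible sequence satisfies $k_n\ge\exp\big(n^{c_q/\ln\ln n}\big)$ for large $n$.
\end{enumerate}
\end{theorem}

Part (ii) strengthens the superpolynomial bound of \cite{JS}. The same examples strengthen Bourgain's lower bound for the uniform approximation property of $L_q$, see Corollary \ref{uap}. Our last theorem includes the critical case $r=2$.

\begin{theorem}\label{crit}
Let $1\le q<2\le r<\infty$ and let $(k_n)$ be admissible. In each of the following cases there is $c_0>0$ such that, for large $n$,
\begin{enumerate}
\item[(i)] $k_n\ge c_0\,n^{s/2}$, if $r>2$;
\item[(ii)] $k_n\ge c_0\,n\ln n$, if $r=2$ and $q=1$;
\item[(iii)] $k_n\ge c_0\,n(\ln n)^\gamma$, if $r=2$, $q>1$ and $0<\gamma<\min\{\frac12,\frac{q'-2}4\}$.
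\end{enumerate}
\end{theorem}

For $q=1$ one has $s=r$, so all three rates in \eqref{old} are optimal up to constants. This solves Figiel's problem for $(p,1)$-summing norms. Together with \cite[Theorems 1 and 4]{DJ2}, Theorem \ref{crit} also completes the description of the linear range:
\[ k_n=n\ \text{ is admissible}\quad\Longleftrightarrow\quad q=2\ \text{ or }\ \tfrac1q-\tfrac1p>\tfrac12 . \]
Finally, expanding \eqref{s} shows that Theorem \ref{upper} is sharp to first order at the critical line:
\[ \alpha(p,q)=1+(r-2)\big(\tfrac1q-\tfrac12\big)+O\big((r-2)^2\big)\qquad(1<q<2,\ r\downarrow2). \]

For $q\ne1,2$ we do not obtain the exact rate. The factor $\ln r$ in Theorem \ref{diag}, the power of the logarithm at $r=2$, and the necessity of fully exponential growth at $p=q$ remain undecided.

\section*{Preliminaries}

All spaces are real, $q'$ is the conjugate exponent of $q$, and $\ell_v$-norms refer to counting measure. We put $u=\max\{q,q'\}$. The letter $C$ denotes constants that depend only on the exponents involved. For $x_1,\dots,x_k\in X$ let
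\[ w_q(x_j)=\sup_{\|x^*\|\le1}\Big(\sum_j|\langle x_j,x^*\rangle|^q\Big)^{1/q}. \]
This is the norm of the map $\ell_{q'}^k\to X$, $e_j\mapsto x_j$. The norm $\pq^k(T)$ is the supremum of $(\sum_1^k\|Tx_j\|^p)^{1/p}$ over $w_q(x_j)\le1$. We write $\pq=\sup_k\pq^k$ and $\pi_q=\pi_{qq}$. Clearly $\pq\le\pi_q$ and $\pq^{mk}\le m^{1/p}\pq^k$. In particular, constant factors in $k_n$ do not affect admissibility.

Let $(\eps_j)$ be independent random signs. We use the contraction principle \cite[Theorem 4.12]{LT}: for bounded $Z\subset\mathbb R^k$,
\begin{equation}\label{contr}
 \E\sup_{z\in Z}\Big|\sum_j\eps_j|z_j|\Big|\le2\,\E\sup_{z\in Z}\Big|\sum_j\eps_jz_j\Big| .
\end{equation}
We also use Rosenthal's inequality \cite{R}: for independent centered $\xi_j$ and $2\le u<\infty$,
\begin{equation}\label{ros}
 \E\Big|\sum_j\xi_j\Big|^u\le C\Big(\sum_j\E\xi_j^2\Big)^{u/2}+C\sum_j\E|\xi_j|^u .
\end{equation}

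Finally let $1\le q<2\le r<\infty$ and $w_q(x_j)\le1$ in $\ell_{q'}^N$. Then, as in \cite[Lemma 2.1]{DJ2},
\begin{equation}\label{incl}
 \sum_j\|x_j\|_{s'}^p\le N .
\end{equation}
Indeed, for $\|\sigma\|_{q'}\le1$ we have $\sum\sigma_j^2\|x_j\|_2^2=\E\|\sum\eps_j\sigma_jx_j\|_2^2\le N^{1-2/q'}$. The supremum over $\sigma$ gives the case $r=s=2$. The coordinate functionals give $\sum\|x_j\|_q^q\le N$. The general case follows from $\|x\|_{s'}\le\|x\|_q^{1-2/r}\|x\|_2^{2/r}$ and H\"older's inequality.

\section{Positive results}

In this section $1<q<2<r<\infty$, so $u=q'>2$. If there are many more vectors $Tx_j$ than dimensions, many of them are combinations of the whole family with small coefficients. We split these coefficients by size. The larger ones are controlled by disjointly supported test vectors, and the others by a random sample of about $n^{2/u}$ test vectors.

The first lemma is an elementary form of Pisier's factorization through Lorentz spaces \cite{P}. We write $z^*$ for the decreasing rearrangement of $|z|$.

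\begin{lemma}\label{exh}
Let $A:\mathbb R^I\to Y$ be linear and $1\le v<\infty$. Suppose that $\sum_l\|Az_l\|^v\le K^v|I|$ for all disjointly supported $z_l\in[-1,1]^I$. Then there is $I'\subset I$ with $|I'|\ge|I|/2$ such that
\[ \|Az\|\le2K\sum_i i^{1/v-1}z_i^*\qquad\text{whenever }\supp z\subset I'. \]
\end{lemma}

\begin{proof}
Take a maximal disjointly supported family of vectors $z\in[-1,1]^I$ with $\|Az\|>2K|\supp z|^{1/v}$. By hypothesis their supports cover at most half of $I$. Let $I'$ be the rest. A vector $z$ supported in $I'$ equals $\sum_i(z_i^*-z_{i+1}^*)\zeta_i$, where $\zeta_i\in[-1,1]^{I'}$ has at most $i$ nonzero entries. By maximality $\|A\zeta_i\|\le2Ki^{1/v}$. Sum by parts and use $i^{1/v}-(i-1)^{1/v}\le i^{1/v-1}$.
\end{proof}

The coefficients come from a change of density. It is a variant of the reweighting of leverage scores in \cite{CL}.

\begin{lemma}\label{dens}
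Let $(y_i)_{i\in I}$ be a finite family in a normed space of dimension at most $n$, and let $0<\lambda\le1$. There are $J\subset I$ with $|I\setminus J|\le n/\lambda$ and an $I\times J$ matrix $V$ with the following properties: $\|V\|_{2\to2}\le1$, all rows and columns of $V$ have Euclidean norm at most $\sqrt\lambda$, and
\[ \Big\|y_j-\sum_iV_{ij}y_i\Big\|\le\frac12\qquad(j\in J). \]
\end{lemma}

\begin{proof}
Choose a Euclidean norm with $\|y\|\le|y|/2$. For $d\in(0,1]^I$ define $Re_i=\sqrt{d_i}\,y_i$, and put $B=\mathrm{id}+RR^*$ and $Q=R^*B^{-1}R$. Then $0\le Q\le\mathrm{id}$ and $\tr Q\le n$. The function
\[ \Phi(d)=\ln\det B-\lambda\sum_i\ln d_i \]
tends to infinity when some $d_i\to0$, so it attains its minimum. Fix a minimizer. Since $d_i\,\partial_i\Phi=Q_{ii}-\lambda$, we have $Q_{ii}\le\lambda$, with equality if $d_i<1$. Hence $J=\{j:d_j=1\}$ misses at most $n/\lambda$ indices.

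Put $V_{ij}=\sqrt{d_i}\,Q_{ij}$. The bounds on $V$ follow from the symmetry of $Q$ and $\sum_iQ_{ij}^2\le Q_{jj}\le\lambda$. For $j\in J$,
\[ \sum_iV_{ij}y_i=RR^*B^{-1}y_j=y_j-B^{-1}y_j , \]
and $|B^{-1}y_j|^2\le\langle B^{-1}y_j,y_j\rangle=Q_{jj}\le1$.
\end{proof}

The use of \eqref{contr} to bound random submatrices is well known, compare \cite{RV}. We need the following version.

\begin{lemma}\label{samp}
Let $1\le k\le N$ and $\kappa=k/N$. Let $W$ be an $I\times J$ matrix with $|I|\le N$ and $|J|\ge N/4$. Suppose that $|W_{ij}|\le\sqrt\kappa$, that the rows have Euclidean norm at most $1$, and that $\|W\|_{\infty\to u}\le2\kappa^{-1/2}N^{1/u}$. Then there is $S\subset J$ with $|S|\ge k/16$ such that the columns in $S$ form a matrix $W_S$ with
\[ \|W_S\|_{u\to u}\le C\kappa^{1/2-1/u}(1+\ln k)^{1/q}. \]
\end{lemma}

\begin{proof}
Let $\delta_j$, $j\in J$, be independent $\{0,1\}$-valued variables of mean $\kappa$. Put $S_0=\{j:\delta_j=1\}$ and
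\[ Z=\|W_{S_0}\|_{\infty\to u}=\sup_{\|f\|_q\le1}\sum_j\delta_j|\langle We_j,f\rangle| . \]
Symmetrization and \eqref{contr} give
\[ \E Z\le\kappa\|W\|_{\infty\to u}+4\,\E\Big\|\sum_j\eps_j\delta_jWe_j\Big\|_u . \]
By \eqref{ros}, each coordinate of the last sum has $u$-th moment at most $C(\kappa^{u/2}+\kappa\cdot\kappa^{(u-2)/2})$. Therefore $\E Z\le C\sqrt\kappa\,N^{1/u}$.

The mean $\mu$ of $|S_0|$ is at least $k/4$, so $\E|S_0|^2\le\mu^2+\mu\le5\mu^2$. By the Paley--Zygmund inequality, $|S_0|\ge k/8$ with probability at least $1/20$. By Markov's inequality we can fix such an $S_0$ with $Z\le C\sqrt\kappa\,N^{1/u}$. After discarding columns we have $k/8\le|S_0|\le k$.

Since $u\ge2$, disjointly supported $z_l\in[-1,1]^{S_0}$ satisfy
\[ \sum_l\|Wz_l\|_u^u\le\E\Big\|W\sum_l\eps_lz_l\Big\|_u^u\le Z^u . \]
Apply Lemma \ref{exh} with $v=u$ and $K=C\kappa^{1/2-1/u}$. The assertion follows from $\sum_{i\le k}i^{-1/q}z_i^*\le(1+\ln k)^{1/q}\|z\|_u$.
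\end{proof}

Put $\alpha=1+(r-2)(\frac1q-\frac12)$. Equivalently, $\frac\alpha r=\frac12-\frac2u(\frac12-\frac1r)$.

\begin{prop}\label{weak}
If $\rank T\le n$ and $w_q(x_1,\dots,x_N)\le1$, then
\[ \min_i\|Tx_i\|\le C\,n^{\alpha/r}(1+\ln n)^{1/q}\,N^{-1/q}\,\pq(T). \]
\end{prop}

\begin{proof}
For $N\le4n$ the trivial bound $N^{-1/p}\pq(T)$ suffices, because $\alpha\ge1$. So let $N>4n$, and normalize $\min_i\|Tx_i\|=1$. Write $\pq(T)=KN^{1/p}$. The map $A:\ell_u^N\to Y$, $Ae_i=Tx_i$, satisfies $\pq(A)\le KN^{1/p}$.

Let $z_l\in[-1,1]^N$ have disjoint nonempty supports $B_l$. Then $w_q(|B_l|^{-1/u}z_l)\le1$ in $\ell_u^N$. Since $\frac1{r'}=\frac1p+\frac1u$, H\"older's inequality gives
\[ \Big(\sum_l\|Az_l\|^{r'}\Big)^{1/r'}\le KN^{1/p}\Big(\sum_l|B_l|\Big)^{1/u}\le KN^{1/r'} . \]
By Lemma \ref{exh}, the Cauchy--Schwarz inequality and $r>2$, there is a set $I$ with $|I|\ge N/2$ such that
\begin{equation}\label{sparse}
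 \|Az\|\le CK\,|\supp z|^{1/2-1/r}\,\|z\|_2\qquad(\supp z\subset I).
\end{equation}

Apply Lemma \ref{dens} to $(Tx_i)_{i\in I}$ with $\lambda=4n/N$. We get $|J|\ge N/4$ and $\|AVe_j\|\ge\frac12$ for $j\in J$. Put $k=(4n)^{2/u}$ and $\kappa=k/N$. Split
\[ \lambda^{-1/2}V=W'+W, \]
where $W'$ collects the entries of modulus greater than $\sqrt\kappa$. Each row and column of $W'$ has at most $1/\kappa$ nonzero entries, Euclidean norm at most $1$, and hence $\ell_1$-norm at most $\kappa^{-1/2}$. By \eqref{sparse},
\begin{equation}\label{large}
 \|AW'e_j\|\le CK\kappa^{1/r-1/2}\qquad(j\in J).
\end{equation}

If $\|z\|_\infty\le1$, then $\|Vz\|_2\le\sqrt N$ and $\|Vz\|_\infty\le\sqrt{\lambda N}$. Hence
\[ \lambda^{-1/2}\|Vz\|_u\le\lambda^{-1/2}N^{1/u}(\lambda N)^{1/2-1/u}=\kappa^{-1/2}N^{1/u}. \]
The same bound holds for $\|W'z\|_u$, so Lemma \ref{samp} applies to $W$. Testing $\pq(A)$ on $(We_j)_{j\in S}$ we find $j\in S$ with
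\[ \|AWe_j\|\le KN^{1/p}|S|^{-1/p}\|W_S\|_{u\to u}\le CK\kappa^{1/r-1/2}(1+\ln n)^{1/q}. \]
Adding \eqref{large} gives
\[ \tfrac12\le CK\sqrt\lambda\,\kappa^{1/r-1/2}(1+\ln n)^{1/q}\le CKN^{-1/r}n^{\alpha/r}(1+\ln n)^{1/q}. \]
This is the claim, since $KN^{-1/r}=N^{-1/q}\pq(T)$.
\end{proof}

It remains to cut off a tail, as in Jameson's argument \cite[Lemma 1.1]{DJ2}.

\begin{proof}[Proof of Theorem \ref{upper}]
Let $w_q(x_i)\le1$, with $\|Tx_i\|$ nonincreasing. Put $\Gamma=n^{\alpha/r}(1+\ln n)^{1/q}$. Proposition \ref{weak}, applied to initial segments, gives $\|Tx_i\|\le C\Gamma i^{-1/q}\pq(T)$. Consequently
\[ \sum_i\|Tx_i\|^p\le\pq^m(T)^p+\big(C\Gamma m^{-1/r}\pq(T)\big)^p . \]
For a suitable $m\le C\Gamma^r$ the last term is at most $\frac12\pq(T)^p$. Thus $\pq(T)\le2^{1/p}\pq^m(T)$. The constant factor in $m$ can be moved into $c_{pq}$.
\end{proof}

\section{Examples}

Fix an admissible sequence $(k_n)$, with constant $c\ge1$ in $(*)$. As in \cite{B,JS}, the examples are translation invariant. All groups below are finite vector spaces over $\F_2$, so their characters are real. For a function $a$ on such a group $G$ we write $N=|G|$ and
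\[ T_a:\ell_{q'}(G)\to\ell_\infty(G),\qquad T_ax=a*x . \]
For a subgroup $H$, the rank of $T_{1_H}$ is $N/|H|$. For a homomorphism $\varphi$ we have $\rank T_{a\circ\varphi}\le\rank T_a$, since rows and columns are only repeated or deleted. Let $e_0$ be the indicator of $\{0\}$. Every example is a small perturbation of the formal identity $T_{e_0}$.

\begin{lemma}\label{pert}
Suppose that $a(0)=1$, that $\rank T_a\le n$, and that $b=a-e_0$ satisfies $\pq(T_b)\le N^{1/p}/(2c)$. Then $k_n\ge(2c)^{-p}N$.
\end{lemma}

\begin{proof}
The unit vectors give $\pq(T_a)\ge N^{1/p}$. Since $\|T_{e_0}\|\le1$, we have $\pq^{k_n}(T_a)\le k_n^{1/p}+N^{1/p}/(2c)$. Insert both estimates into $(*)$.
\end{proof}

For $1<q<\infty$ we measure perturbations in the Fig\`a-Talamanca--Herz norm
\[ \|b\|_A=\inf\Big\{\sum_i\|f_i\|_q\|g_i\|_{q'}:\ b=\sum_if_i*g_i\Big\}. \]
The following properties are standard. Part (b) is the finite case of results of Herz \cite{H}.

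\begin{lemma}\label{herz}
\begin{enumerate}
\item[(a)] $\|b\|_A\le\|b\|_u$, and characters have norm at most $1$. Extension by zero to a larger group does not increase the norm.
\item[(b)] $\|b\circ\varphi\|_A\le\|b\|_A$ for every homomorphism $\varphi$.
\item[(c)] $\pi_q(T_b)\le N^{1/q}\|b\|_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) use $b=b*e_0=e_0*b$, and $\chi=\chi*\chi/N$ for a character $\chi$. Extension by zero preserves convolutions.

In (b) and (c) we may assume $b=f*g$. If $\varphi$ is onto, then $b\circ\varphi=|\ker\varphi|^{-1}(f\circ\varphi)*(g\circ\varphi)$, which gives (b). If $\varphi$ is the inclusion of a subgroup $H$, then
\[ b|_H=\sum_zf(z+\cdot)|_H*g(\cdot-z)|_H , \]
where $z$ runs over coset representatives, and H\"older's inequality gives (b). Every homomorphism is a composition of these two types.

For (c) note that $\|b*x\|_\infty\le\|g\|_{q'}\|f*x\|_q$. If $w_q(x_j)\le1$, then
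\[ \sum_j\|f*x_j\|_q^q=\sum_{y\in G}\sum_j|\langle x_j,f(y-\cdot)\rangle|^q\le N\|f\|_q^q.\qedhere \]
\end{proof}

Let $1<q\ne2$, so that $u>2$. Fix an integer $t$ with $t(1-\frac2u)\ge2$. Let $\F$ be a field with $F$ elements, $F$ a power of two. Let $\mathcal P$ be the set of one-dimensional subspaces of $\F^t$, so that $F^{t-1}\le|\mathcal P|\le F^t$. For a subspace $y\subset\F^t$, let $h_y^m$ be the indicator of the group of $t\times m$ matrices whose columns lie in $y$. Put
\[ b_m=\frac1{|\mathcal P|}\sum_{y\in\mathcal P}h_y^m-e_0 . \]
The point of the next estimate is that it does not depend on $m$.

\begin{lemma}\label{step}
$\|b_m\|_A\le9/F$ for all $m$.
\end{lemma}

\begin{proof}
The function $b_t$ equals $1/|\mathcal P|$ on the at most $|\mathcal P|F^t$ matrices of rank one, and it vanishes elsewhere. By the choice of $t$,
\[ \|b_t\|_A\le\|b_t\|_u\le F^{-(t-1)(1-1/u)+t/u}\le1/F . \]

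Let $R$ be a uniformly distributed $m\times t$ matrix. We claim that for every subspace $y$, including $y=0$,
\begin{equation}\label{tv}
 \big\|h_y^m-\E\,h_y^t(\,\cdot\,R)\big\|_A\le4/F .
\end{equation}
Let $l$ be the codimension of $y$, let $P$ be an $l\times t$ matrix with kernel $y$, and let $\psi$ be a nontrivial additive character of $\F$. Take independent uniform matrices $Z$ of size $m\times l$ and $X$ of size $t\times l$. Then
\[ h_y^m(\eta)=\E\,\psi(\tr P\eta Z),\qquad \E\,h_y^t(\eta R)=\E\,\psi(\tr P\eta RX). \]
For fixed $X$ of rank $l$, the product $RX$ is distributed like $Z$. Moreover $\rank X<l$ has probability at most $\sum_{i=0}^{l-1}F^{i-t}\le2/F$. So the function in \eqref{tv} is a combination of characters whose coefficients have absolute sum at most $4/F$. This proves the claim.

Since $e_0=h_0^m$, we obtain $\|b_m\|_A\le\|\E\,b_t(\,\cdot\,R)\|_A+8/F$. By Lemma \ref{herz}(b) the first term is at most $\|b_t\|_A$.
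\end{proof}

We iterate this step. Each round multiplies the dimension of the group by a fixed factor, multiplies the rank by at most $F^t$, and adds $9/F$ to the error. The scheme resembles the recursive pseudorandom generators of \cite{INW}.

\begin{prop}\label{tower}
Let $d\ge1$ and $m\le e^{d/t}$. There is a function $a$ on $\F^m$ with
\[ a(0)=1,\qquad\rank T_a\le F^{3t^2d},\qquad\|a-e_0\|_A\le9d/F . \]
\end{prop}

\begin{proof}
Put $m_0=2t^2$ and $m_{d+1}=t[m_d/(t-1)]$. We construct $a_d$ on $\F^{m_d}$ with $a_d(0)=1$, $\rank T_{a_d}\le F^{2t^2+td}$ and $\|a_d-e_0\|_A\le9d/F$. These properties are preserved by restriction to subspaces.

Start with $a_0=e_0$. Given $a_d$, let $l=[m_d/(t-1)]$ and restrict $a_d$ to a subspace $\F^{(t-1)l}$. For $y\in\mathcal P$ let $\varphi_y:\F^{t\times l}\to(\F^t/y)^l\cong\F^{(t-1)l}$ reduce each column modulo $y$. Put
\[ a_{d+1}=\frac1{|\mathcal P|}\sum_ya_d\circ\varphi_y . \]
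The rank grows by a factor of at most $|\mathcal P|$. Since $e_0\circ\varphi_y=h_y^l$,
\[ a_{d+1}-e_0=\frac1{|\mathcal P|}\sum_y(a_d-e_0)\circ\varphi_y+b_l . \]
Lemmas \ref{herz}(b) and \ref{step} complete the induction.

Finally, $m_{d+1}-t^2\ge\frac t{t-1}(m_d-t^2)$. Hence $m_d\ge(\frac t{t-1})^d\ge e^{d/t}$, and we restrict $a_d$ to $\F^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diag}]
By Lemma \ref{herz}(c), the function of Proposition \ref{tower} satisfies
\begin{equation}\label{err}
 \pq(T_{a-e_0})\le9d\,F^{m/r-1}N^{1/p},\qquad N=F^m .
\end{equation}

(i) Take $m=[r/2]$ and $d=\lceil t\ln m\rceil$. Let $F$ be the largest power of two with $F^{3t^2d}\le n$. For large $n$ we have $9dF^{-1/2}\le1/(2c)$, and Lemma \ref{pert} gives $k_n\ge(2c)^{-p}F^m$. Therefore
\[ \alpha(p,q)\ge\frac m{3t^2d}\ge c_q\,\frac r{\ln r}. \]

(ii) Now $1/r=0$ in \eqref{err}. Take $d=[\ln n/(3t^2\ln\ln n)]$ and $m=[e^{d/t}]$. Let $F$ be the power of two with $18cd\le F<36cd$. For large $n$ we have $F\le\ln n$, so $F^{3t^2d}\le n$. Lemma \ref{pert} gives, for large $n$,
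\[ k_n\ge(2c)^{-q}2^m\ge\exp\big(n^{1/(4t^3\ln\ln n)}\big).\qedhere \]
\end{proof}

\begin{cor}\label{uap}
Let $1<q<\infty$, $q\ne2$ and $K\ge1$. For large $n$ there is a subspace $E\subset L_q$ with $\dim E\le n$ such that every operator $U$ on $L_q$ with $\|U\|\le K$ and $U|_E=\mathrm{id}$ has rank at least $\exp(n^{c_q/\ln\ln n})$.
\end{cor}

\begin{proof}
Take $a$ as in (ii) with $c=K$, and put $b=a-e_0$. We may work in $\ell_q(G)$, which is $1$-complemented in $L_q$. Regard $T_a$ and $T_b$ as operators on this space, and let $E$ be the range of $T_a$. The operator $T_{f*g}$ is a sum of $N$ rank one operators of norm $\|f\|_q\|g\|_{q'}$. Hence $|\tr UT_b|\le KN\|b\|_A\le N/2$, and
\[ N=\tr UT_a=\tr U+\tr UT_b\le K\rank U+N/2.\qedhere \]
\end{proof}

For the critical line we need a finer estimate for the set of rank one matrices. Let $\chi_j$ be the indicator of the matrices of rank $j$ over $\F_2$. Let $K_j(M)$ be its $A$-norm on the group of $M\times M$ matrices.

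\begin{lemma}\label{rankone}
If $0<\beta<\min\{1,\frac u2-1\}$, then $K_1(M)\le C\,2^{CM^{1-\beta}}$.
\end{lemma}

\begin{proof}
Put $\theta=2/u$. There are at most $2^{2jM}$ matrices of rank $j$, so $K_j(M)\le2^{\theta jM}$.

Let $U$ and $V$ be independent and uniformly distributed among the matrices of full rank of sizes $(M-1)\times M$ and $M\times(M-1)$. Multiplication by either of them lowers a rank $i$ to $i-1$ with probability $(2^i-1)/(2^M-1)\le2^{i-M}$, and otherwise preserves it. With $z=2^{j+2-M}$ we therefore have
\[ \E\,\chi_j(U\eta V)=p_0\chi_j(\eta)+p_1\chi_{j+1}(\eta)+p_2\chi_{j+2}(\eta), \]
where $p_0\ge1-z$, $0\le p_1\le z$ and $0\le p_2\le z^2$. By Lemma \ref{herz}(b),
\begin{equation}\label{rec}
 (1-z)K_j(M)\le K_j(M-1)+zK_{j+1}(M)+z^2K_{j+2}(M).
\end{equation}

Choose $\eps>0$ with $\eps+(1+\beta)\theta<1$, and put $\phi(j,M)=\theta\eps^{-\beta}j^{1+\beta}M^{1-\beta}$. We claim that $K_j(M)\le C\,2^{\phi(j,M)}$ for all $j,M\ge1$. For $j\ge\eps M$ this follows from $\phi(j,M)\ge\theta jM$. For $M\le M_0$, with $M_0$ fixed below, it holds by the choice of $C$.

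Otherwise we use induction on $M$ and, for fixed $M$, downward induction on $j$. For $1\le j<\eps M$ and $i=1,2$, the mean value theorem gives
\begin{align*}
 \phi(j+i,M)-\phi(j,M)&\le i\big((1+\beta)\theta M+2/\eps\big),\\
 \phi(j,M)-\phi(j,M-1)&\ge\theta(1-\beta)M^{-\beta}.
\end{align*}
Put $\omega=2^{(\eps+(1+\beta)\theta-1)M+2+2/\eps}$, so that $z\le\omega$. Then \eqref{rec} yields
\[ (1-\omega)K_j(M)\le C\,2^{\phi(j,M)}\big(2^{-\theta(1-\beta)M^{-\beta}}+\omega+\omega^2\big). \]
Since $\omega$ decays exponentially in $M$, the bracket is at most $1-\omega$ for $M>M_0$, where $M_0$ does not depend on $C$. This proves the claim, and $j=1$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
(i) We use random signs, as in \cite{CMP,DJ2}, but with range $\ell_\infty$. Let $a$ be the average of $n$ independent uniformly chosen characters of $G$, and put $b=a-e_0$. Then $\rank T_a\le n$. For $x\ne0$, Khintchine's inequality gives $\E|a(x)|^s\le(s/n)^{s/2}$. So for some choice $\|b\|_s\le\sqrt{s/n}\,N^{1/s}$. By \eqref{incl}, $\pq(T_b)\le\|b\|_sN^{1/p}$. Apply Lemma \ref{pert} with $N$ the largest power of two such that $\sqrt{s/n}\,N^{1/s}\le1/(2c)$.

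\medskip
For $r=2$ we average $L$ examples that live on different scales. Here $L=L(n)\to\infty$ is specified below, and $n$ is large. Put $\delta=1/(12c)$ and define the integer $\rho$ by $2^\rho\le\delta^2L^2<2^{\rho+1}$. Let $N=|G|$ be the largest power of two not exceeding $\delta^2Ln/2$. Then $N\ge n$, so $G$ contains a copy of every $\F_2$-space with at most $n$ elements.

For $1\le i\le L$ we shall choose $l_i$ subgroups of order $h_i$ that meet pairwise in $\{0\}$, with $l_i\le2^{-\rho}h_i$. Let $a_i$ be the average of their indicators, and put
\[ a=\frac1L\sum_ia_i,\qquad b_i=\frac{a_i-e_0}L,\qquad b=\sum_ib_i=a-e_0 . \]
Then $b_i$ equals $1/(Ll_i)$ on at most $l_ih_i$ points and vanishes elsewhere. Moreover $a(0)=1$ and $\rank T_a\le L2^{-\rho}N\le n$. If we show
\begin{equation}\label{goal}
 \pq(T_b)\le6\delta N^{1/p},
\end{equation}
then Lemma \ref{pert} gives $k_n\ge c_0Ln$.

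\medskip
(ii) Let $L=[\frac14\log_2n]$, $l_i=2^i$ and $h_i=2^{i+\rho}$. Take $l_i$ lines through the origin in the plane over the field with $h_i$ elements. This plane has at most $n$ points. For $E\subset G$, summing two geometric series gives
\[ \sum_{x\in E}b(x)\le\frac1L\sum_i2^{-i}\min\{|E|,2^{2i+\rho}\}\le\frac4L\,2^{\rho/2}|E|^{1/2}\le4\delta|E|^{1/2}. \]
Hence, for $\|x\|_\infty\le1$,
\[ \|b*x\|_\infty\le4\delta\int_0^1|\{|x|>\tau\}|^{1/2}\,d\tau\le4\delta\|x\|_1^{1/2}. \]
If $w_1(x_j)\le1$ in $\ell_\infty(G)$, then $\sum_j|x_j|\le1$ pointwise. Thus $\sum_j\|b*x_j\|_\infty^2\le16\delta^2N$, which proves \eqref{goal}.

\medskip
(iii) Let $\beta=2\gamma$ and $M=[\frac12\sqrt{\log_2n}]$. Put $\Delta=\lceil DM^{1-\beta}\rceil$ with a large constant $D$, and $L=[M/\Delta]$. Then $L$ is of order $(\ln n)^\gamma$. For $0\le i\le L$ put $M_i=M+i\Delta\le2M$ and $m_i=2^{2M_i-\rho}$.

The group of $(M_i-\rho)\times M_i$ matrices has at most $n$ elements. In it take the subgroups
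\[ \{x\otimes y:\ y\in\F_2^{M_i}\},\qquad 0\ne x\in\F_2^{M_i-\rho}. \]
Thus $l_i=2^{M_i-\rho}-1$, $h_i=2^{M_i}$, and $b_i=\chi_1/(Ll_i)$ on this group. The function $b_i$ is bounded by $2\delta m_i^{-1/2}$ and is supported on at most $m_i$ points. By Lemma \ref{herz}, $\|b_i\|_A\le2\delta Km_i^{-1/2}$, where $K=K_1(2M)$.

Let $w_q(x_j)\le1$ and $y_{ij}=\|b_i*x_j\|_\infty/(2\delta)$. H\"older's inequality and Lemma \ref{herz}(c) give
\[ y_{ij}\le\|x_j\|_2,\qquad y_{ij}\le m_i^{1/q-1/2}=m_i^{1/p},\qquad\sum_jy_{ij}^q\le NK^qm_i^{-q/2}. \]
Call $y_{ij}$ \emph{large} if $y_{ij}>2m_{i-1}^{1/p}$, and \emph{small} otherwise.

For fixed $j$, each large term is at least twice every term with smaller index $i$. So the large terms sum to at most $2\|x_j\|_2$. By \eqref{incl} with $s=2$, these sums have $\ell_p$-norm at most $2N^{1/p}$.

For fixed $i$ we use $(p-q)/p=q/2$ and $m_{i-1}=4^{-\Delta}m_i$ to get
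\[ \sum_{j:\ y_{ij}\text{ small}}y_{ij}^p\le\big(2m_{i-1}^{1/p}\big)^{p-q}NK^qm_i^{-q/2}=2^{p-q}\big(K2^{-\Delta}\big)^qN . \]
By Lemma \ref{rankone} we can fix $D$ so that this is at most $L^{-p}N$ for large $n$. By the triangle inequality over $i$, the small terms contribute at most $N^{1/p}$ to the $\ell_p$-norm. Altogether $\pq(T_b)\le2\delta\cdot3N^{1/p}$, which is \eqref{goal}.
\end{proof}

\end{document}
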